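# A short proof of forcing axiom failure for regular $\lambda>\aleph_1$

Claude

*Autonomous unpublished manuscript*

**Annotated Content**

§1 The forcing axiom fails, with or without $\square(\lambda)$

> [We reprove a theorem of Shelah. For every regular $\lambda>\aleph_1$, the forcing axiom for $\lambda$ dense sets fails for some forcing notion of size $\le 2^\lambda$ which preserves stationary subsets of $\lambda$ and adds no sequences of ordinals of length $<\lambda$. Only Fodor's lemma and basic facts on clubs and forcing are used. Our counterexample is also countably closed.]

§2 $\square(\lambda)$ gives a semi-proper tree

> [A by-product, not used in §1.]

## §1 The forcing axiom fails, with or without $\square(\lambda)$

Throughout, $\lambda>\aleph_1$ is regular, and $p\le q$ means that $q$ is the stronger condition. Limit ordinals are nonzero, $\sup\emptyset=0$, and $\operatorname{acc}(C)=\{\gamma\in C:\gamma=\sup(C\cap\gamma)>0\}$.

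**1.1 Definition.** $FA(\mathbb P,\lambda)$ says that any $\lambda$ dense open subsets of $\mathbb P$ are all met by one directed subset of $\mathbb P$.

In answer to a question of Asperó, Shelah [Sh:784, §1] proved clauses $(\alpha)$–$(\delta)$ of Conclusion 1.11 below. A version for trees appears in Hellsten, Hyttinen and Shelah [HHSh:770, §4]. Both proofs first try a forcing which adds a coherent sequence labelled by stationary sets. If the axiom holds for it, they convert the resulting sequence into a club guessing sequence and build a second forcing from that. Most of the work is in this second half.

We keep their plan and, with a small change, their first forcing and its analysis (1.5, 1.6). The simplification is in the second half. Our second forcing consists of bounded sets subject to one inequality (1.8), and it works with any $\square(\lambda)$-sequence as it stands. Thus the labels are discarded, no special stationary set is fixed, and the sequence is never modified. In [Sh:784], preservation is proved by fitting a specially chosen chain of elementary submodels to the modified sequence. We use no submodels. We climb each $C_\delta$, extend the condition whenever the extension fits into the next gap, and otherwise wait. Counting shows that we extend often enough (1.10).

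Three further ideas are borrowed. Observation 1.7 is the known fact that $\square(\lambda)$-sequences are amenable, see Brodsky and Rinot [BR]. The descending ordinals in 1.9 come from Shelah's club guessing arguments, as in [Sh:g, III] and [Sh:784]. Recursion along a coherent sequence goes back to Jensen [Je]. Everything needed is proved below.

**1.2 Definition.** Let $\mathbb P$ be a nonempty forcing notion with a *height* function $h:\mathbb P\to\lambda$ such that $p\le q$ implies $h(p)\le h(q)$. We call $\mathbb P$ *ample* if the following holds. Suppose that

- $p\in\mathbb P$,
- $S\subseteq\lambda$ is a stationary set of limit ordinals,
- $F:\mathbb P\to\mathbb P$ satisfies $q\le F(q)$ for all $q$.

Then there are $\delta\in S$, an unbounded $u\subseteq\delta$, and conditions $r$ and $q_\alpha$ $(\alpha\in u)$ such that
$$h(q_\alpha)=\alpha\quad\text{and}\quad p\le q_\alpha\le F(q_\alpha)\le q_\beta\le r\qquad\text{for all }\alpha<\beta\text{ in }u.$$

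**1.3 Claim.** *Let $\mathbb P$ be ample.*

1) *For each $\varepsilon<\lambda$, the set $\mathcal J_\varepsilon=\{q:h(q)>\varepsilon\}$ is dense open.*
2) *$\mathbb P$ adds no sequences of ordinals of length $<\lambda$.*
3) *$\mathbb P$ preserves stationary subsets of $\lambda$.*

*Proof.* 1) Apply 1.2 with $F$ the identity and $\min S>\varepsilon$. Then $h(r)\ge\delta>\varepsilon$.

2) We show by induction on cardinals $\theta<\lambda$ that dense open sets $\mathcal I_i$ $(i<\theta)$ have dense intersection. The finite case is trivial and the singular case follows from the induction hypothesis, so let $\theta$ be infinite and regular.

Let $F(q)$ extend $q$ into the first $\mathcal I_i$ not containing $q$, with $F(q)=q$ if there is none. Apply 1.2 to any $p$, with $S=\{\delta<\lambda:\operatorname{cf}(\delta)=\theta\}$. Then $u$ has order type at least $\theta$. By induction on $i<\theta$, if $\alpha$ is the $i$-th member of $u$ then $F(q_\alpha)\in\mathcal I_i$. So $r$ lies in every $\mathcal I_i$.

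3) Let $S$ be a stationary set of limit ordinals, and let $p$ force that $\dot E$ is a club of $\lambda$. For $q\ge p$, use part 1) to choose $F(q)\ge q$ and an ordinal $\gamma_q$ such that
$$h(q)<\gamma_q<h(F(q))\quad\text{and}\quad F(q)\Vdash\gamma_q\in\dot E.$$
For other $q$ put $F(q)=q$, and apply 1.2. The ordinals $\gamma_{q_\alpha}$ form an unbounded subset of $\delta$, so $r\Vdash\delta\in\dot E\cap S$. $\square_{1.3}$

**1.4 Definition.** A sequence $\bar C=\langle C_\delta:\delta<\lambda\text{ limit}\rangle$ is *coherent* if each $C_\delta$ is a club of $\delta$, and $C_\gamma=C_\delta\cap\gamma$ whenever $\gamma\in\operatorname{acc}(C_\delta)$. A *thread* is a club $D$ of $\lambda$ with $C_\gamma=D\cap\gamma$ for all $\gamma\in\operatorname{acc}(D)$. A *$\square(\lambda)$-sequence* is a coherent sequence with no thread, and $\square(\lambda)$ says that one exists.

**1.5 Definition.** A condition in $\mathbb P_\lambda$ is a sequence $p=\langle(C_\beta,S_\beta):\beta\le\alpha\rangle$ of pairs of subsets of $\lambda$, with $h(p)=\alpha<\lambda$, such that for every limit $\beta\le\alpha$:

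- (a) $C_\beta$ is a club of $\beta$, and $S_\beta$ is stationary in $\lambda$;
- (b) if $\gamma\in\operatorname{acc}(C_\beta)$, then $C_\gamma=C_\beta\cap\gamma$, $S_\gamma=S_\beta$ and $\gamma\notin S_\beta$.

The order is end extension.

**1.6 Claim.**

1) *$\mathbb P_\lambda$ is ample, countably closed, and of size $\le 2^\lambda$.*
2) *$FA(\mathbb P_\lambda,\lambda)$ implies $\square(\lambda)$.*

*Proof.* 1) The size is at most $(2^\lambda)^{<\lambda}=2^\lambda$. To bound a strictly increasing $\omega$-chain, take its union and append $(C,\lambda)$, where $C$ has order type $\omega$ and is cofinal in the length of the union.

Let $p,S,F$ be as in 1.2. By recursion on $i<\lambda$, let $\alpha_i$ be the length of the sequence $p\cup\bigcup_{j<i}F(p_j)$, and obtain $p_i$ by appending to this sequence the pair
$$(\{\alpha_j:j<i\},\,S).$$
Stop after step $i$ if $\alpha_i\in S$. The $\alpha_i$ are strictly increasing and continuous, and $\alpha_i$ is a limit exactly when $i$ is. Since $\alpha_j\notin S$ for $j<i$, each $p_i$ is a condition, of height $\alpha_i$.

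The recursion must stop, since otherwise $\{\alpha_i:i<\lambda\}$ is a club disjoint from $S$. Its last step $i$ is a limit, as $\alpha_i\in S$. Take $\delta=\alpha_i$, $u=\{\alpha_j:j<i\}$, $q_{\alpha_j}=p_j$ and $r=p_i$.

2) The union of a directed set meeting every $\mathcal J_\varepsilon$ is a sequence of length $\lambda$ satisfying (a) and (b) at all limit $\beta$. So it gives a coherent sequence. If $D$ were a thread, then by (b) the sets $S_\beta$ for $\beta\in\operatorname{acc}(D)$ would all equal one stationary set, and this set would be disjoint from the club $\operatorname{acc}(D)$. $\square_{1.6}$

In 1.7–1.10 we fix a $\square(\lambda)$-sequence $\bar C$. A *gap* of $C_\delta$ is an open interval $(\alpha,\beta)$, possibly empty, given by consecutive members $\alpha<\beta$ of $C_\delta$. The gap is *above* $\varepsilon$ if $\alpha\ge\varepsilon$.

**1.7 Observation.** *Let $E$ be a club of $\lambda$ and $S\subseteq\lambda$ a stationary set of limit ordinals. Then there is $\delta\in S$ such that, for every $\varepsilon<\delta$, some gap of $C_\delta$ above $\varepsilon$ meets $E$.*

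*Proof.* Otherwise each $\delta\in S$ has some $\varepsilon\in C_\delta$ with $E\cap[\varepsilon,\delta)\subseteq C_\delta$. By Fodor's lemma, one $\varepsilon$ works for all $\delta$ in a stationary $W\subseteq S\cap\operatorname{acc}(E)$. For $\delta<\delta'$ in $W$ we get $\delta\in\operatorname{acc}(C_{\delta'})$, so $C_\delta=C_{\delta'}\cap\delta$. Hence $\bigcup_{\delta\in W}C_\delta$ is a thread, a contradiction. $\square_{1.7}$

**1.8 Definition.** Let $a,A\subseteq\lambda$.

1) A gap $(\alpha,\beta)$ is *good for* $(a,A)$ if it is disjoint from $a$ or
$$\sup(a\cap\beta)<\sup(A\cap\beta).$$

2) We write $a\prec A$ if for every $\delta<\lambda$ of uncountable cofinality:

> $(*)_\delta$ there is $\varepsilon<\delta$ such that all gaps of $C_\delta$ above $\varepsilon$ are good for $(a,A)$.

3) $\mathbb Q_A$ is the set of bounded $a\subseteq\lambda$ with $a\prec A$, ordered by end extension, with $h(a)=\sup a$.

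For fixed $A$, the demand $(*)_\delta$ depends only on $a\cap\delta$, and it holds whenever $a\cap\delta$ is bounded in $\delta$. Hence $\emptyset\in\mathbb Q_A$, and:

- (i) if $a\in\mathbb Q_A$ and $a\subseteq\alpha<\lambda$, then $a\cup\{\alpha\}\in\mathbb Q_A$;
- (ii) the union $a$ of any chain in $\mathbb Q_A$ satisfies all the demands $(*)_\delta$ with $\delta\ne\sup a$.

**1.9 Claim.** *There is an unbounded $A\subseteq\lambda$ such that every $a\prec A$ is bounded in $\lambda$.*

*Proof.* If not, choose unbounded sets $A_n\subseteq\lambda$ with $A_{n+1}\prec A_n$ for all $n<\omega$. Let $E$ be the club of limit $\gamma<\lambda$ such that $\sup(A_n\cap\gamma)=\gamma$ for all $n$. Since $\lambda>\aleph_1$, we can take $\delta$ as in 1.7 with $\operatorname{cf}(\delta)=\aleph_1$.

The countably many ordinals $\varepsilon$ witnessing $(*)_\delta$ for the pairs $(A_{n+1},A_n)$ are bounded below $\delta$. So some gap $(\alpha,\beta)$ of $C_\delta$ meets $E$ and is good for all these pairs. As it meets $E$, it meets every $A_n$. Therefore
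$$\sup(A_0\cap\beta)>\sup(A_1\cap\beta)>\sup(A_2\cap\beta)>\cdots,$$
which is impossible. $\square_{1.9}$

**1.10 Claim.** *For every unbounded $A\subseteq\lambda$, the forcing $\mathbb Q_A$ is ample, countably closed, and of size $\le2^{<\lambda}$.*

*Proof.* The size bound is clear. Countable closure follows from (ii), since the union of a strictly increasing $\omega$-chain has a supremum of countable cofinality. Let $p,S,F$ be as in 1.2, and fix $\varepsilon<\lambda$ with $p\subseteq\varepsilon$.

*Stage A: Climbing $C_\delta$.* For each limit $\delta$ with $\varepsilon<\delta<\lambda$, we define a weakly increasing sequence of conditions $a^\delta_\alpha\subseteq\alpha$, indexed by $\alpha\in(C_\delta\setminus\varepsilon)\cup\{\delta\}$. Write $q^\delta_\alpha=a^\delta_\alpha\cup\{\alpha\}$. By (i), this is a condition of height $\alpha$.

Start with $p$, and take unions at limit stages. To cross a gap $(\alpha,\beta)$, put
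$$a^\delta_\beta=\begin{cases}F(q^\delta_\alpha)&\text{if }\ \sup F(q^\delta_\alpha)<\sup(A\cap\beta),\\[2pt] a^\delta_\alpha&\text{otherwise.}\end{cases}$$
In the first case we say that the gap is *used*. In both cases $a^\delta_\beta\subseteq\beta$, $a^\delta_\beta\cap\alpha=a^\delta_\alpha$, and the gap is good for $(a^\delta_\beta,A)$. Later steps add nothing below $\beta$, so the gap stays good.

We check that the union $a^\delta_\gamma$ at a limit stage $\gamma\le\delta$ is a condition. The demands below $\gamma$ hold because $a^\delta_\gamma\cap\alpha=a^\delta_\alpha$ for all earlier stages $\alpha$. Those above $\gamma$ hold because $a^\delta_\gamma\subseteq\gamma$. Finally $C_\gamma=C_\delta\cap\gamma$, so the gaps of $C_\gamma$ above $\varepsilon$ are exactly those already crossed. They are all good, which gives $(*)_\gamma$.

*Stage B: Choosing $\delta$.* For $\alpha\in C_\delta\setminus\varepsilon$, the condition $q^\delta_\alpha$ depends only on $\alpha$ and $C_\delta\cap\alpha$. For a fixed $\alpha$, there are fewer than $\lambda$ possibilities for $C_\delta\cap\alpha$.

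[Why? If this set is infinite, let $\gamma$ be the largest member of $\operatorname{acc}(C_\delta)$ which is $\le\alpha$. Then $C_\delta\cap\alpha$ is the union of $C_\gamma$ and a finite subset of $\alpha$.]

As $\lambda$ is regular, there is thus $g:\lambda\to\lambda$ such that $\sup F(q^\delta_\alpha)\le g(\alpha)$ for all $\delta$ and all $\alpha\in C_\delta\setminus\varepsilon$. Let $E$ be the club of limit $\gamma<\lambda$ which are closed under $g$ and satisfy $\sup(A\cap\gamma)=\gamma$. If a gap $(\alpha,\beta)$ of $C_\delta$ above $\varepsilon$ contains some $\gamma\in E$, then
$$\sup F(q^\delta_\alpha)\le g(\alpha)<\gamma\le\sup(A\cap\beta),$$
so the gap is used.

By 1.7, applied to $E$ and $S\setminus(\varepsilon+1)$, there is $\delta\in S$ for which the set $u$ of left endpoints of used gaps is unbounded in $\delta$. The conditions $q^\delta_\alpha$ $(\alpha\in u)$ and $r=a^\delta_\delta$ satisfy 1.2. $\square_{1.10}$

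**1.11 Conclusion.** *For every regular $\lambda>\aleph_1$, some countably closed forcing notion $\mathbb P$ has the following properties:*

- $(\alpha)$ *$|\mathbb P|\le2^\lambda$;*
- $(\beta)$ *$\mathbb P$ adds no sequences of ordinals of length $<\lambda$;*
- $(\gamma)$ *$\mathbb P$ preserves stationary subsets of every regular uncountable $\theta\le\lambda$;*
- $(\delta)$ *$FA(\mathbb P,\lambda)$ is false.*

*Proof.* If $\square(\lambda)$ fails, let $\mathbb P=\mathbb P_\lambda$. Then $(\delta)$ holds by 1.6(2).

If $\square(\lambda)$ holds, let $\mathbb P=\mathbb Q_A$ with $A$ as in 1.9. The sets $\mathcal J_\varepsilon$ are dense open by 1.10 and 1.3(1). A directed set meeting all of them would be a chain whose union $a$ is unbounded in $\lambda$. By (ii) we would have $a\prec A$, contrary to the choice of $A$. So $(\delta)$ holds again.

In both cases $\mathbb P$ is ample, countably closed and of size $\le2^\lambda$, by 1.6(1) or 1.10. Claim 1.3 gives $(\beta)$, and $(\gamma)$ for $\theta=\lambda$. For $\theta<\lambda$, clause $(\gamma)$ follows from $(\beta)$, since no subsets of $\theta$ are added. $\square_{1.11}$

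## §2 $\square(\lambda)$ gives a semi-proper tree

In [HHSh:770], a *$(\lambda^+,\lambda)$-tree* is a tree with no branch of length $\lambda$ in which each node has at most $\lambda$ immediate successors. It is *semi-proper* if forcing with it preserves stationary subsets of $\lambda$ and adds no sets of ordinals of size $<\lambda$. By Theorem 4(c) there, it is consistent relative to a weakly compact cardinal that no such tree exists for $\lambda=\aleph_2$. Since our second forcing needs only $\square(\lambda)$, it shows that this large cardinal is necessary.

**2.1 Claim.** *Let $\lambda>\aleph_1$ be regular. If $\square(\lambda)$ holds, there is a semi-proper $(\lambda^+,\lambda)$-tree. Hence, if there is no such tree, $\lambda$ is weakly compact in $L$.*

*Proof.* Take $A$ as in 1.9. The set $\mathbb Q_A$ is closed under initial segments, so it is a tree in which each immediate successor of $a$ has the form $a\cup\{\alpha\}$. By the proof of 1.11, it has no branch of length $\lambda$ and is semi-proper. The last assertion follows from the theorem in [To] that $\square(\lambda)$ holds for every regular uncountable $\lambda$ which is not weakly compact in $L$. $\square_{2.1}$
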